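# Exact stability diagram of broad solitons under the Feshbach-resonance management in a cigar-shaped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find in closed form the stability border of matter-wave solitons in a cigar-shaped trap with nonlinearity strength $g_{\rm dc}+g_{\rm ac}\sin\omega t$, in the limit of weak mean attraction. The amplitude need not be small, nor the frequency large. For the nonpolynomial Schrödinger equation (NPSE), the border is $g_{\rm ac}=\pi\min(\sqrt\omega,\sqrt2)$. For the full three-dimensional Gross-Pitaevskii equation it is also explicit, outside a discrete set of frequencies, and has an instability tongue at each even multiple of the trap frequency. Both sides of the border are established for the nonlinear evolution. We also prove that the stability region of the NPSE stays bounded in $g_{\rm ac}$ as $\omega\to\infty$, at any mean attraction.

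## I. Introduction

An attractive Bose-Einstein condensate in a cigar-shaped trap supports bright solitons [1], which obey the Gross-Pitaevskii equation (GPE). Their nonlinearity can be modulated in time by an ac magnetic field, a technique called the Feshbach-resonance management (FRM) [2]. It was predicted to stabilize two-dimensional solitons [3]. Averaged equations were derived for fast modulation [4], and averaging at fixed amplitude was justified for power nonlinearities [5].

In the cigar-shaped setting, the transverse compression that leads to collapse is captured by the NPSE [6]. Filatrella, Malomed and Salasnich [7] simulated this equation under the FRM and mapped a stability region in the plane $(\omega,g_{\rm ac})$. Their border depended on the integration time for $0.5\le\omega<1$ and was not determined for $\omega<0.5$. They expected the region to expand at large $\omega$, where the ac term should average out.

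Later experiments showed that a modulated condensate emits pairs of matter-wave jets above a threshold proportional to $\sqrt\omega$ [8]. The same was observed for solitons in a waveguide and modeled by simulations of the one-dimensional (1D) GPE [9,10]. In Ref. [10] the measured thresholds were about half the simulated ones, which was attributed to three-dimensional (3D) effects. To our knowledge, no analytical stability diagram is available for either the NPSE or the 3D GPE.

Here we derive both diagrams for broad solitons. Several ingredients are known:

- Transverse excitations produce a quintic term at constant scattering length [11], and the resulting solitons are explicit [12]. A quintic term following the square of a modulated scattering length was considered in Ref. [13].
- The gain threshold $\pi/2$ for two counterpropagating waves belongs to the theory of backward-wave oscillators [14] and of the Zakharov-Shabat problem [15].
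- Our proofs use normal forms [16], weighted norms for hyperbolic systems [17], and Grenier's approach to nonlinear instability [18].

The new results are the frequency-dependent quintic coefficient, the thresholds of all transverse emission channels, and the proof that these two mechanisms alone fix the border. Section II sets up the equations, and Sec. III gives the results and their proofs.

## II. The Gross-Pitaevskii and nonpolynomial Schrödinger equations

In units of the transverse oscillator length $a_\perp$ and frequency, the 3D GPE reads

$$i\psi_t=\left[-\tfrac12\nabla^2+\tfrac12\rho^2+2\pi g(t)|\psi|^2\right]\psi ,\tag{1}$$

where $\rho^2=x^2+y^2$, and $g=2a_sN/a_\perp$ for $N$ atoms with scattering length $a_s$. The corresponding NPSE is [6]

$$if_t=\left[-\frac12\partial_z^2+\frac{1+\frac32 g(t)|f|^2}{\sqrt{1+g(t)|f|^2}}\right]f .\tag{2}$$

Both wave functions have unit norm. We write

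$$g(t)=-\varepsilon+A\sin\theta,\qquad \theta=\omega t,\qquad \varepsilon=-g_{\rm dc},\quad A=g_{\rm ac},$$

and let $\varepsilon\to+0$ at fixed $A,\omega>0$. The soliton then has length of order $\varepsilon^{-1}$ and period of order $\varepsilon^{-2}$, so we set $Z=\varepsilon z$ and $T=\varepsilon^2t$.

Writing $\psi$ or $f$ as $\sqrt\varepsilon\,e^{-it}u$ puts both equations in the form

$$iu_t=Lu+\mathcal N(u),\qquad L=H+\tfrac12k^2,\qquad k=-i\varepsilon\partial_Z .\tag{3}$$

For the GPE,

$$H=\tfrac12(-\nabla_\perp^2+\rho^2)-1,\qquad \mathcal N=2\pi\varepsilon g|u|^2u .$$

We denote the ground state of $H$ by $\phi=\pi^{-1/2}e^{-\rho^2/2}$ and put $P=2\pi\phi^2$. For the NPSE there are no transverse variables, and

$$H=0,\qquad\phi=P=1,\qquad \mathcal N=U(\varepsilon g|u|^2)u,\qquad U(s)=s-\tfrac38s^2+\dots$$

Let $\|\cdot\|$ be the $L^2$ norm in the rescaled variables, and $\|w\|_X=\|(1+L)w\|$. Let $\|G\|_Y$ be the supremum of $G$ and of its derivatives $\nabla_\perp,\ \varepsilon\partial_Z$ up to second order. The standard Sobolev and product inequalities, after rescaling in $z$, give

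$$\begin{gathered}\|w\|_\infty\le C\varepsilon^{-1/2}\|w\|_X,\qquad \|Gw\|_X\le C\|G\|_Y\|w\|_X,\\ \|w_1w_2\|_X\le C\left(\|w_1\|_\infty\|w_2\|_X+\|w_2\|_\infty\|w_1\|_X\right).\end{gathered}\tag{4}$$

Constants never depend on $\varepsilon$. For small $\varepsilon$, Eq. (3) is locally well posed in $X$, and the solution continues as long as $\|u\|_\infty$ stays below a fixed bound.

## III. Results

### A. The stability diagram

A *profile* is a function $F_0(Z)$ of unit norm with all derivatives in $L^2$. A family of initial states is *admissible with profile $F_0$* if $\|u(0)-F_0\phi\|_X=O(\varepsilon^2)$. The remainder is otherwise arbitrary and need not be axisymmetric.

The *orbit* of a real profile $\Phi$ is the set of states $e^{i\alpha}\Phi(Z-Z_0)\phi$. Distances to it are measured in the norm $\|\cdot\|+\|\cdot\|_\infty$. We call $\Phi$ a *stable soliton* if, for each $\delta>0$, there is $\delta'>0$ with the following property. For every admissible family with $\|F_0-\Phi\|_{H^1}<\delta'$ and every $T_0$, the solution stays within $\delta$ of the orbit for $0\le t\le T_0/\varepsilon^2$, once $\varepsilon$ is small enough. This excludes collapse and decay over any prescribed number of soliton periods.

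For the NPSE, put

$$S=\tfrac12,\qquad A_{\rm jet}=\pi\sqrt\omega .\tag{5}$$

For the GPE, put $J=\lfloor\omega/2\rfloor$, $c_j=2^{-j}\binom{j}{\lfloor j/2\rfloor}$, and

$$S=\sum_{j=1}^\infty\frac{8j\,4^{-j}}{4j^2-\omega^2},\qquad A_{\rm jet}=\pi\min\left\{\sqrt\omega,\ \frac{\sqrt{\omega-2J}}{c_J}\right\}.\tag{6}$$

In both cases let $A_{\rm coll}=\pi/\sqrt S$ if $S>0$, and $A_{\rm coll}=\infty$ otherwise. The slow evolution will be governed by

$$iF_T+\tfrac12F_{ZZ}+|F|^2F+\tfrac38Q|F|^4F=0,\qquad Q=SA^2 .\tag{7}$$

**Theorem.** *Let $\omega>0$ be arbitrary for the NPSE. For the GPE, assume that neither $2\omega$ nor $3\omega$ is an even integer.*

*(a) Let $A<A_{\rm jet}$, and let $F$ solve Eq. (7) on $[0,T_0]$, starting from a profile $F_0$. For small $\varepsilon$, admissible solutions with this profile exist up to $t=T_0/\varepsilon^2$, and $\|u-F\phi\|+\|u-F\phi\|_\infty\le C\varepsilon$.*

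*(b) Let $A>A_{\rm jet}$. For every real profile, some admissible family moves a fixed distance $\delta_0>0$ from its orbit within a time $C\varepsilon^{-1}\ln(1/\varepsilon)$.*

*(c) The stability border is*

$$A_c(\omega)=\min\{A_{\rm jet},A_{\rm coll}\}.\tag{8}$$

*For $A<A_c$ there is a stable soliton, given by*

$$\Phi^2=\frac{2\kappa^2}{1+\sqrt{1+Q\kappa^2}\,\cosh2\kappa Z},\qquad \kappa=\frac{\tan(\sqrt Q/2)}{\sqrt Q},\tag{9}$$

*with analytic continuation for $Q\le0$. For $A>A_c$, $A\ne A_{\rm jet}$, there is no stable soliton.*

For the NPSE, the border rises as $\pi\sqrt\omega$ up to $\omega=2$ and then stays at $\pi\sqrt2\approx4.44$. The modulation does not average out, because the nonlinearity contains $g^2$.

For the GPE, the low-frequency part of the diagram is as follows, where $\omega_1\approx1.18$ solves $\omega S(\omega)=1$.

| Frequency | $A_c$ | Limiting mechanism |
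|---|---|---|
| $0<\omega<\omega_1$ | $\pi\sqrt\omega$ | jets in the transverse ground state |
| $\omega_1<\omega<2$ | $\pi/\sqrt{S(\omega)}$ | the soliton shrinks, $\kappa\to\infty$ |
| $2<\omega<8/3$ | $2\pi\sqrt{\omega-2}$ | transversely excited jets |

The border tends to zero at every $\omega=2j$, $j\ge1$. It behaves as $\pi2^j\sqrt{(2j-\omega)/2}$ on the left and as $\pi\sqrt{\omega-2j}/c_j$ on the right. The NPSE misses all these tongues.

Since $c_j^2\simeq2/(\pi j)$, the width of the right-hand side of a tongue tends to $4/\pi$. The 3D jet threshold is therefore below the 1D value on a fraction $2/\pi$ of the high-frequency axis. The discrepancy reported in Ref. [10] has the same sign, although $|g_{\rm dc}|$ was not small there.

We now prove the theorem, writing $n=|F|^2$ throughout.

### B. Emission channels

The orthonormal modes $\phi_{lm}$ of $H$, with energies $l+m$ $(l,m\ge0)$, are generated by

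$$\sum_{l,m}\frac{\alpha^l\beta^m}{\sqrt{l!\,m!}}\,\phi_{lm}=\phi\,e^{\alpha\zeta+\beta\bar\zeta-\alpha\beta},\qquad\zeta=x+iy .$$

Multiply two such functions by $P$ and integrate over the plane. The Gaussian integral equals

$$e^{(\alpha+\alpha')(\beta+\beta')/2-\alpha\beta-\alpha'\beta'}=e^{-(\alpha-\alpha')(\beta-\beta')/2}.$$

Comparing coefficients, the real number $M=\int P\phi_{lm}\phi_{l'm'}\,dx\,dy$ vanishes unless $l+l'=m+m'=j$ for some $j$. In that case

$$M=(-1)^{j+l'+m'}\,2^{-j}\sqrt{\binom jl\binom jm}.\tag{10}$$

In particular, $P\phi=\sum_j(-\frac12)^j\phi_{jj}$.

A *channel* is a triple $(j,l,m)$ with $2j<\omega$ and $0\le l,m\le j$. It consists of the mode $\phi_{lm}$ with wavenumber $k_j=\sqrt{\omega-2j}$ and the mode $\phi_{j-l,j-m}$ with wavenumber $-k_j$. Their transverse energies are $E=l+m$ and $E'=2j-E$, so the total energy of the pair is $\omega$. The local gain of the channel is

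$$q=\tfrac12A|M|\,n .$$

The NPSE has only the channel $j=0$, with $M=1$.

At fixed $j$, the largest $|M|$ is $c_j$. The bound $\binom{2i}{i}\le4^i/\sqrt{2i+1}$ and the identity $c_{2i-1}=c_{2i}$ give $c_j^2\le1/(j+1)$. Hence $(\omega-2j)/c_j^2\ge\omega$ whenever $\omega-2j\ge2$. Only $j=0$ and $j=J$ can minimize $k_j/c_j$, so

$$A_{\rm jet}=\min_{\rm channels}\ \pi k_j/|M| .\tag{11}$$

### C. The envelope equation

**Lemma 1.** *Let $F$ solve Eq. (7) on $[0,T_0]$, starting from a profile $F_0$. There is a function $u_{\rm app}$ that satisfies Eq. (3) up to $O(\varepsilon^4)$ in $X$. Moreover, $u_{\rm app}-F\phi=O(\varepsilon)$ in $X$ and $Y$, and $u_{\rm app}(0)$ is admissible with profile $F_0$.*

*Proof.* Take $u_{\rm app}=F\phi+\sum_{\nu=1}^3\varepsilon^\nu u_\nu(T,\theta,\tau)$, evaluated at $\tau=t$. Each $u_\nu$ is axisymmetric, $\pi$-periodic in $\tau$, and a trigonometric polynomial of degree at most $\nu$ in $\theta$. It is smooth and remains square integrable under all powers of $H$ and $\partial_Z$.

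At each order we must invert $\mathcal L=i\omega\partial_\theta+i\partial_\tau-H$. Its eigenvalue on $e^{ip\theta-2im\tau}\phi_{jj}$ is $2(m-j)-p\omega$. For $|p|\le3$, the assumption on $\omega$ keeps this number away from zero, except when $p=0$ and $m=j$. Thus the kernel consists of the functions $e^{-i\tau H}G$. On its complement, $\mathcal L$ has a bounded inverse that commutes with $H$, $\partial_Z$ and the phase derivatives. For the NPSE, $\tau$ is omitted and no condition on $\omega$ is needed.

At order $\varepsilon$, the equation is $\mathcal Lu_1=A\sin\theta\,nFP\phi$. Its solution is

$$u_1=AnF\sum_{j\ge0}\left(-\tfrac12\right)^j\frac{2j\sin\theta+i\omega\cos\theta}{\omega^2-4j^2}\,\phi_{jj}+e^{-i\tau H}G(T),\tag{12}$$

with only $j=0$ for the NPSE. We choose $G(0)$ so that $u_1=0$ at $t=0$.

At order $\varepsilon^2$,

$$\mathcal Lu_2=-\left(iF_T+\tfrac12F_{ZZ}+PnF\right)\phi+A\sin\theta\,P\left(2nu_1+F^2\bar u_1\right).$$

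For the NPSE, the right-hand side also contains $-\frac38A^2\sin^2\!\theta\,n^2F$. Terms containing $G$ have $p=\pm1$, and the others are independent of $\tau$. Solvability therefore requires that the $\theta$-average of the $\phi$-component vanish.

For the GPE, the last term contributes

$$\tfrac32A^2n^2F\sum_j\frac{2j\,4^{-j}}{\omega^2-4j^2}=-\tfrac38SA^2n^2F .$$

For the NPSE it averages to zero, and the additional term gives $-\frac3{16}A^2n^2F$. In both cases the solvability condition is Eq. (7). We take $u_2$ orthogonal to the kernel.

The nonlinearity depends on $\varepsilon$ and $\theta$ only through $\varepsilon A\sin\theta-\varepsilon^2$. Hence, at order $\varepsilon^3$, all terms of degree zero or two in $G$ have odd $p$. The solvability condition is then linear:

$$iG_T+\tfrac12G_{ZZ}=\mathcal B(T)G .$$

The real-linear operator $\mathcal B$ is built from $e^{\pm i\tau H}$, $\mathcal L^{-1}$, averages, and multiplication by smooth functions. It is bounded on the domain of each power of $1+H-\partial_Z^2$. Thus $G$ exists and is smooth on $[0,T_0]$, and $u_3$ can be found. The remaining terms are $O(\varepsilon^4)$. ∎

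Next let $\tilde u$ satisfy Eq. (3) up to a residual $\mathrm{Res}$, and let $u=\tilde u+w$ be an exact solution. Suppose that $\varepsilon$, $\|\tilde u-F\phi\|_Y$ and $\|w\|_\infty$ are all at most $d\le1$. Taylor's formula and the product estimates give

$$iw_t=Lw+\varepsilon A\sin\theta\,P\left(2nw+F^2\bar w\right)+\xi,\tag{13}$$

$$\|\xi\|_X\le C\varepsilon d\,\|w\|_X+\|\mathrm{Res}\|_X .\tag{14}$$

A direct estimate would allow $w$ to grow by a factor $e^{C/\varepsilon}$ in one soliton period. The next lemma replaces it by a sharp one.

### D. Growth of perturbations

**Lemma 2.** *Let $F(T,Z)$ be bounded with all its derivatives, and let $\gamma\ge0$, $\eta>0$. Suppose that each channel has a weight $r(T,Z)>0$ such that $r$, $1/r$ and $r_T$ are bounded, $|r_Z|\le C(n+\gamma)$, and*

$$k_jr_Z+2\gamma r\ge(1+\eta)\,q\,(1+r^2).\tag{15}$$

*Then, for small $\varepsilon$, solutions of Eq. (13) obey*

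$$\|w(t)\|_X\le Ce^{\Gamma t}\|w(0)\|_X+C\int_0^te^{\Gamma(t-t')}\|\xi(t')\|_X\,dt',$$

*where $\Gamma=(1+\eta)\gamma\varepsilon+C\varepsilon^2$.*

*Proof.* Put $\mathcal E=\varepsilon^2\|w\|_X+\|\xi\|_X$. Write $A\sin\theta=\sum_\pm s_\pm e^{\pm i\theta}$, with $s_\pm=\mp iA/2$.

Let $P_{E_1E_2}$ be the block of $P$ between two levels of $H$. By parity it vanishes unless $E_1+E_2$ is even. For a square-summable sequence $\mu$, the operator with blocks $\mu_{E_1\pm E_2}P_{E_1E_2}$ equals

$$\frac1{2\pi}\int_0^{2\pi}\Big(\sum_p\mu_pe^{ip\tau}\Big)e^{-i\tau H}Pe^{\mp i\tau H}\,d\tau .\tag{16}$$

Its norm on $L^2$, and on the domain of $H$, is therefore at most $C\|\mu\|_{\ell^2}$.

*Step 1: removal of nonresonant pair creation.* Let $P_j$ be the sum of the blocks with $E_1+E_2=2j$, so that $HP_j+P_jH=2jP_j$.

Choose smooth even cutoffs $\chi,\tilde\chi$ with values in $[0,1]$. The first equals 1 near zero and is supported in $[-h,h]$. The second equals 1 on $[-h,h]$ and is supported in $[-2h,2h]$. The width $h$ is independent of $\varepsilon$, and small enough that the windows around all the points $\pm k_j$ are disjoint.

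Put $\chi_j=\chi(|k|-k_j)$ for $2j<\omega$, and $\chi_j=0$ otherwise. Define

$$B_+=\sum_j\frac{P_j}{k^2+2j+\omega},\qquad B_-=\sum_j\frac{(1-\chi_j)P_j}{k^2+2j-\omega}.$$

The coefficient sequences have $\ell^2$ norms at most $C/(1+|k|)$. By Eq. (16), both $B_\pm$ and $B_\pm k$ are bounded on $X$. Since

$$[\tfrac12k^2,F^2]=-i\varepsilon k\,(F^2)_Z+\tfrac12\varepsilon^2(F^2)_{ZZ},$$

the operators $B_\pm[k^2,F^2]$ are $O(\varepsilon)$ on $X$. Hence, with an error measured in $X$,

$$\varepsilon(i\partial_t-L)\left(e^{\pm i\theta}B_\pm F^2\bar w\right)=-\varepsilon e^{\pm i\theta}\left[HB_\pm+B_\pm H+(k^2\pm\omega)B_\pm\right]F^2\bar w+O(\mathcal E).$$

The bracket equals $P$ for the upper sign and $P-\sum_j\chi_jP_j$ for the lower one. Therefore $v=w+\varepsilon\sum_\pm s_\pm e^{\pm i\theta}B_\pm F^2\bar w$ satisfies

$$(i\partial_t-L)v=\varepsilon Vv+\varepsilon R\bar v+O(\mathcal E)\quad\text{in }X,$$

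where

$$V=2A\sin\theta\,Pn,\qquad R=\tfrac i2Ae^{-i\theta}\sum_j\chi_jP_jF^2 .$$

*Step 2: removal of the oscillating potential.* Let $D_\pm$ have blocks $P_{E_1E_2}/(E_1-E_2\pm\omega)$, and put $D=2\sum_\pm s_\pm e^{\pm i\theta}D_\pm$. The denominators of the nonzero blocks do not vanish, so $D$ is bounded on $L^2$ and $X$ by Eq. (16). It satisfies

$$iD_t-[H,D]=-2A\sin\theta\,P .$$

This identity shows that $[H,D]$ is bounded too, and that it solves the same equation with $P$ replaced by $[H,P]$. Define

$$\tilde v=v+\varepsilon nDv,\qquad \hat v=Lv+\varepsilon n[H,D]v .$$

The commutator $[k^2,n]$ is $O(\varepsilon)$ from $X$ to $L^2$. Thus, with errors in $L^2$,

$$\begin{aligned}(i\partial_t-L)\tilde v&=\varepsilon R\bar{\tilde v}+O(\mathcal E),\\ (i\partial_t-L)\hat v&=\varepsilon V\hat v+\varepsilon LR\bar{\tilde v}+O(\mathcal E).\end{aligned}\tag{17}$$

Also, $\|\tilde v-w\|+\|\hat v-Lw\|\le C\varepsilon\|w\|_X$.

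*Step 3: the weighted norm.* For each channel, take the two wave packets

$$a=\tilde\chi(k-k_j)\,\tilde v_{lm},\qquad b=\tilde\chi(k+k_j)\,\tilde v_{j-l,j-m},$$

where the subscripts denote transverse components.

A smooth compactly supported function of $k$ commutes with a Lipschitz function of $Z$ up to $O(\varepsilon)$ in $L^2$, because its convolution kernel has width $\varepsilon$. Using this fact, $\chi\tilde\chi=\chi$, and Eqs. (10) and (17), we get

$$\begin{aligned}(i\partial_t-E-\tfrac12k^2)a&=\tfrac i2\varepsilon AMe^{-i\theta}\chi(k-k_j)F^2\bar b+O(\mathcal E),\\ (i\partial_t-E'-\tfrac12k^2)b&=\tfrac i2\varepsilon AMe^{-i\theta}\chi(k+k_j)F^2\bar a+O(\mathcal E).\end{aligned}$$

With sums taken over channels and a small constant $\eta'>0$, define

$$\mathcal V=\Big[\|\tilde v\|^2-\sum\left(\|a\|^2+\|b\|^2\right)\Big]+\sum\int\Big(\frac{|a|^2}r+r|b|^2\Big)dZ+\eta'\|\hat v\|^2 .$$

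The bracket is nonnegative, and $\mathcal V$ is equivalent to $\|w\|_X^2$ uniformly in $\varepsilon$.

We compute $d\mathcal V/dt$ up to $O(\mathcal E\|w\|_X)$, which includes the terms with $r_T$. The bracket does not contribute: its operator commutes with $L$ and annihilates the range of $R$. There remain three contributions.

(i) *Transport.* The term $k^2/2$ gives

$$\varepsilon\,\mathrm{Re}\left[\langle a,(1/r)_Z\,ka\rangle+\langle b,r_Z\,kb\rangle\right].$$

Replacing $k$ by $k_j$ on $a$ and by $-k_j$ on $b$ yields

$$-\varepsilon k_j\int r_Z\left(|a|^2/r^2+|b|^2\right)dZ .$$

To bound the difference, write $r_Z$ as a bounded function times $n+\gamma$. Insert the multiplier $(k\mp k_j)\tilde\chi((k\mp k_j)/2)$, whose norm is at most $4h$, and commute one factor $F$ through it. The difference is at most $C\varepsilon h\int(n+\gamma)(|a|^2+|b|^2)\,dZ$.

(ii) *Pair creation.* With $\chi=\chi(k-k_j)$, the coupling terms give

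$$\varepsilon AM\,\mathrm{Re}\left[e^{-i\theta}\left\langle a,\left(r^{-1}\chi F^2+F^2\chi r\right)\bar b\right\rangle\right].$$

The operator in parentheses equals $(W/r)\chi W+O(\varepsilon)$, where $W=F\sqrt{1+r^2}$. Since $0\le\chi\le1$, the contribution is at most

$$\varepsilon A|M|\,\|Wa/r\|\,\|Wb\|\le\varepsilon\int q(1+r^2)\left(|a|^2/r^2+|b|^2\right)dZ .$$

(iii) *The term with $\hat v$.* The real potential $V$ drops out of $d\|\hat v\|^2/dt$. What remains is $2\varepsilon\eta'\,\mathrm{Im}\langle L\tilde v,LR\bar{\tilde v}\rangle$. On each window, $L$ is a bounded smooth function of $k$. Commuting one factor $F$ as before bounds this term by $C\varepsilon\eta'\sum\int n(|a|^2+|b|^2)\,dZ$.

The constants displayed in (i) and (iii) do not depend on $h$ or $\eta'$. Adding the contributions and using Eq. (15), we find

$$\frac{d\mathcal V}{dt}\le(2+Ch)\gamma\varepsilon\,\mathcal V-\varepsilon\left[c\eta-C(h+\eta')\right]\sum\int n\left(|a|^2+|b|^2\right)dZ+O(\mathcal E\|w\|_X),$$

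with $c>0$. Fixing $h$ and $\eta'$ small gives $d\mathcal V/dt\le2\Gamma\mathcal V+C\|\xi\|_X\mathcal V^{1/2}$, which proves the lemma. ∎

**Lemma 3.** *Consider one channel, with $\int n\,dZ=1$.*

*(i) If $A|M|<\pi k_j$ and $F$ is as in Lemma 1, there is a weight with $\gamma=0$.*

*(ii) If $F$ is a time-independent profile, there is $\gamma_*\ge0$ such that a weight exists for every $\gamma>\gamma_*$ and all sufficiently small $\eta$. One has $\gamma_*>0$ exactly when $A|M|>\pi k_j$. In that case the system*

$$\gamma_*a+k_ja_Z=qb,\qquad\gamma_*b-k_jb_Z=qa\tag{18}$$

*has a nonzero real solution with all derivatives in $L^2$.*

*Proof.* (i) Choose $\eta$ with $(1+\eta)A|M|<\pi k_j$. Put $r=\tan\vartheta$, where

$$\vartheta=\frac\pi4+\frac{(1+\eta)A|M|}{2k_j}\left(\int_{-\infty}^Zn\,dZ'-\frac12\right).$$

The angle stays in a compact part of $(0,\pi/2)$, and Eq. (15) holds with equality. The continuity equation for $n$ shows that $r_T$ is bounded.

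(ii) Let $K$ have the kernel $k_j^{-1}e^{-\gamma(Z-Z')/k_j}$ for $Z>Z'$, and zero otherwise. For $\gamma>0$ it is the inverse of $\gamma+k_j\partial_Z$.

The operator $\sqrt q\,K\sqrt q$ is Hilbert-Schmidt. By dominated convergence, its norm $\Lambda(\gamma)$ is continuous and tends to zero as $\gamma\to\infty$. The norm is attained on nonnegative functions and the kernel decreases with $\gamma$, so $\Lambda$ is strictly decreasing.

At $\gamma=0$, take $\int_{-\infty}^Zq\,dZ'$ as the coordinate. The operator becomes $k_j^{-1}$ times the integration operator on an interval of length $\ell=A|M|/2$, whose norm is $2\ell/\pi$. Therefore

$$\Lambda(0)=\frac{A|M|}{\pi k_j}.$$

If $\Lambda(0)\le1$, put $\gamma_*=0$. Otherwise define $\gamma_*$ by $\Lambda(\gamma_*)=1$. The corresponding singular vectors give a solution of $a=Kqb$, $b=K^*qa$, which is Eq. (18). Its regularity follows by differentiating that system.

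For $\gamma>\gamma_*$, take $\eta$ with $(1+\eta)\Lambda(\gamma)<1$, and put $\tilde q=(1+\eta)q$. The equations

$$a=1+K\tilde qb,\qquad b=1+K^*\tilde qa$$

are solved by a Neumann series for $(\sqrt q\,a,\sqrt q\,b)$ in $L^2$. All terms are nonnegative and $qa,qb$ are integrable, so $1\le a,b\le C$. The ratio $r=a/b$ satisfies

$$k_jr_Z+2\gamma r=\tilde q(1+r^2)+\gamma(1+r)/b ,$$

and is the required weight. ∎

### E. Proof of the theorem

*Part (a).* By Eq. (11) and Lemma 3(i), Lemma 2 applies with $\Gamma=C\varepsilon^2$. Take $\tilde u=u_{\rm app}$, so that $\|w(0)\|_X=O(\varepsilon^2)$.

As long as $\|w\|_X\le\varepsilon^{3/2}$, Eq. (4) allows $d=C\varepsilon$ in Eq. (14). Thus $\|\xi\|_X\le C\varepsilon^2\|w\|_X+C\varepsilon^4$. Lemma 2 and Gronwall's inequality give $\|w\|_X\le C\varepsilon^2$ for $t\le T_0/\varepsilon^2$. For small $\varepsilon$ this improves the assumed bound, so it holds on the whole interval. Lemma 1 now gives (a).

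*Part (b).* Let $\Phi$ be the real profile. Apply Lemma 3(ii) with $n=\Phi^2$, and let $\gamma_0$ be the largest $\gamma_*$ among the finitely many channels. By Eq. (11), $\gamma_0>0$. With the solution of Eq. (18) in that channel, put

$$\Psi_0=e^{-ik_j^2t/2}\left[a\,\phi_{lm}\,e^{ik_jZ/\varepsilon-iEt}+\mathrm{sgn}(M)\,b\,\phi_{j-l,j-m}\,e^{-ik_jZ/\varepsilon-iE't}\right].$$

Let $\lambda(t)=\varepsilon^2e^{\gamma_0\varepsilon t}$. We work up to the time $t_*=O(\varepsilon^{-1}\ln(1/\varepsilon))$ at which $\lambda$ reaches a small constant $\lambda_*$.

Substitute $\lambda\Psi_0$ into Eq. (13), with $F=\Phi$ and $\xi=0$. The terms of order $\varepsilon\lambda$ with wavenumber $k_j$ have the form

$$G\,e^{ik_jZ/\varepsilon-i(\Omega+k_j^2/2)t},\qquad\Omega\in\{E,\ E\pm\omega,\ E-2\omega\},$$

where $G$ is smooth and has the transverse parity of level $E$. In each case $(\Omega-H)^{-1}G$ is well defined:

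- For $\Omega=E\pm\omega$, there is no level of that parity at $\Omega$.
- For $\Omega=E-2\omega$, we have $\Omega<0$.
- For $\Omega=E$, the component of $G$ on level $E$ vanishes by Eqs. (10) and (18).

The same holds for wavenumber $-k_j$, with $E'$ in place of $E$. All these terms are therefore cancelled by a correction $\varepsilon\lambda\Psi_1$, with $\Psi_1$ bounded in $X$ and $Y$.

Build $u_{\rm app}$ from the local solution of Eq. (7) that starts at $\Phi$. Up to $t_*$, this solution differs from $\Phi$ by $O(\varepsilon\ln(1/\varepsilon))$. Hence $\tilde u=u_{\rm app}+\lambda(\Psi_0+\varepsilon\Psi_1)$ has

$$\|\mathrm{Res}\|_X\le C\left[\varepsilon^4+\varepsilon^2\lambda\ln(1/\varepsilon)+\varepsilon\lambda^2\right].$$

Let $u$ be the exact solution with the admissible initial state $u(0)=\tilde u(0)$. Apply Lemma 2 with $F=\Phi$, $\gamma=1.1\gamma_0$ and $\eta\le0.1$. Fix $d$ so small that, after absorbing the first term of Eq. (14), the growth rate is at most $\frac54\gamma_0\varepsilon$. Take $\lambda_*\ll d$. As long as $\|w\|_\infty\le d$, integration of the residual gives

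$$\|w\|_X\le C\lambda^2+C\varepsilon^{1/2}\ln(1/\varepsilon)\,\lambda^{5/4}.\tag{19}$$

Suppose that $u$ stays within $\delta_0$ of the orbit until $t_*$. While Eq. (19) holds, $\|u-\Phi\phi\|\le C\lambda_*$. The nearby point of the orbit is then within $C(\lambda_*+\delta_0)$ of $\Phi\phi$ in $L^2$. Applying $\|G\|_\infty^2\le\|G\|\,\|G_Z\|$ to the difference of their axial profiles gives $\|w\|_\infty\le C(\lambda_*+\delta_0)^{1/2}$. This is below $d/2$ for small $\lambda_*$ and $\delta_0$, so Eq. (19) holds up to $t_*$.

At $t_*$, the part of $u$ with $|k|>k_j/2$ has norm at least $c\lambda_*-C\lambda_*^2-o(1)\ge c\lambda_*/2$. For every point of the orbit, that part is $o(1)$. Choosing $\delta_0<c\lambda_*/4$ gives a contradiction.

*Part (c).* A localized stationary solution $e^{i\kappa^2T/2}\Phi$ of Eq. (7) obeys

$$\Phi_Z^2=\kappa^2\Phi^2-\Phi^4-\tfrac14Q\Phi^6 .$$

Up to sign and translation, its solutions are given by the first formula in Eq. (9), with $\kappa>0$ and $1+Q\kappa^2>0$. They satisfy

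$$\int\Phi^2dZ=\frac2{\sqrt Q}\arctan\left(\kappa\sqrt Q\right).\tag{20}$$

This equals 1 for some $\kappa$ exactly when $Q<\pi^2$, that is, when $A<A_{\rm coll}$. The value of $\kappa$ is the one in Eq. (9).

A positive soliton of the 1D cubic-quintic equation is orbitally stable in $H^1$ if its norm has a positive derivative in $\kappa$ [19]. Equation (20) satisfies this criterion. For $A<A_c$, part (a) transfers the stability to Eq. (3).

For $A>A_{\rm jet}$, part (b) excludes stable solitons. Finally, let $A_{\rm coll}\le A<A_{\rm jet}$, and suppose that $\Phi$ is stable. Letting $\varepsilon\to0$ in (a) shows that the local solution of Eq. (7) starting at $\Phi$ has the form $e^{i\alpha(T)}\Phi(Z-Z_0(T))$. Hence $F_T(0)=i\alpha'\Phi-Z_0'\Phi_Z$. Equation (7) makes $F_T(0)$ purely imaginary, so $Z_0'=0$ and $\Phi$ is stationary. This contradicts Eq. (20). ∎

The theorem also covers the protocol of Ref. [7], in which the modulation is applied suddenly to the unmodulated soliton. Its limiting profile is $F_0=\frac12\,\mathrm{sech}(Z/2)$, and the conserved energy of Eq. (7) is

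$$\int\left(\tfrac12|F_Z|^2-\tfrac12|F|^4-\tfrac18Q|F|^6\right)dZ=-\frac{10+Q}{240}.$$

For $A<A_c$, the sharp inequality $\int|F|^6dZ\le4\pi^{-2}\|F\|^4\|F_Z\|^2$ [20] bounds $\|F_Z\|$ for all $T$, which excludes collapse. If also $Q>-10$, the energy is negative and the peak density is bounded from below, which excludes decay. The latter condition always holds for the NPSE, and for the GPE with $\omega<2$.

### F. The NPSE at finite mean attraction

The high-frequency ceiling in the NPSE does not depend on $|g_{\rm dc}|$ being small. For $-4/3<g_{\rm dc}<0$, the stable unmodulated soliton has chemical potential $\mu\in(\frac12,1)$ and peak density $n_0$, where [6]

$$|g_{\rm dc}|=\tfrac{2\sqrt2}3(2\mu+1)\sqrt{1-\mu},\qquad|g_{\rm dc}|\,n_0=1-\mu^2 .$$

**Proposition.** *Let $g_{\rm ac}>|g_{\rm dc}|\,\mu^2/(1-\mu^2)$. For all sufficiently large $\omega$, the solution of Eq. (2) that starts from this soliton collapses during the first period, in the sense that $\inf(1+g|f|^2)=0$.*

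*Proof.* For $t\le\pi/(2\omega)$ we have $g_{\rm dc}\le g\le g_{\rm dc}+g_{\rm ac}$. The nonlinearity is then uniformly Lipschitz on a small $H^1$ neighborhood of the soliton. For large $\omega$ the solution stays in that neighborhood throughout this interval.

For $\pi/(2\omega)\le t\le3\pi/(2\omega)$, the function $g$ decreases. Before collapse,

$$\frac d{dt}\int\left(\tfrac12|f_z|^2+|f|^2\sqrt{1+g|f|^2}\right)dz=\frac{\dot g}2\int\frac{|f|^4\,dz}{\sqrt{1+g|f|^2}}\le0 .$$

Thus $\|f_z\|$ is bounded independently of $\omega$, and only collapse can end the solution.

The hypothesis says that $n_0>1/(|g_{\rm dc}|+g_{\rm ac})$. Choose a smooth $\beta(z)\ge0$ of unit integral, concentrated near the peak, such that $\int\beta|f(0)|^2dz$ also exceeds this value. The continuity equation gives

$$\left|\frac d{dt}\int\beta|f|^2dz\right|\le\|\beta_z\|_\infty\|f_z\| .$$

The integral therefore changes only by $O(1/\omega)$. If the solution reached $t=3\pi/(2\omega)$, then $1+g|f|^2$ would be negative somewhere, which is impossible. ∎

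For $g_{\rm dc}=-1$, the value used in the examples of Ref. [7], we have $\mu\approx0.844$ and the ceiling is $g_{\rm ac}\approx2.5$.

## IV. Conclusion

We have obtained the stability diagram of broad solitons under the FRM in closed form, Eq. (8), for both the NPSE and the 3D GPE. Two mechanisms set the border: stimulated emission of atom pairs, and a quintic attraction induced by the drive. The formula covers the range $\omega<0.5$, where earlier simulations gave no border. In the NPSE, the stability region does not expand indefinitely at high frequency. In the 3D GPE it expands as $\sqrt\omega$, but is cut by a tongue at every even multiple of the trap frequency.

The theorem concerns the limit $g_{\rm dc}\to-0$ and an arbitrary but finite number of soliton periods, so it does not exclude slower radiative decay. For $A_{\rm coll}<A<A_{\rm jet}$ it shows that no stable broad soliton exists, but does not assert that a singularity forms. The exact border at finite $g_{\rm dc}$, where we have only an upper bound for the NPSE, and the dynamics at the excluded frequencies of the GPE remain open.
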